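\documentclass[11pt]{amsart}

\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Sn}{\mathbb S}

\title[A scalar proof for reciprocal sums]{A scalar proof of the reciprocal-sum
inequality for Neumann eigenvalues in space forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Omega$ be a bounded connected smooth domain in hyperbolic space, in
Euclidean space, or in an open hemisphere, of dimension $n\ge2$, and let
$B_\Omega$ be a geodesic ball of the same volume. We give a short
self-contained proof that the positive Neumann eigenvalues satisfy
$$
        \sum_{j=1}^n\frac1{\mu_j(\Omega)}\ge\frac n{\mu_1(B_\Omega)},
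$$
with equality exactly for geodesic balls. The theorem is due to He, Li and Tang
in the flat case and to You and Zhang in the curved cases. The new proof needs
no matrix inequality, no monotonicity of a radial eigenfunction, and no
identification of the first eigenspace of the ball.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and main result}
Let $M^n_\kappa$ denote the simply connected space form of dimension $n\ge2$
and curvature $\kappa\in\{-1,0,1\}$. On a bounded connected smooth domain
$\Omega\subset M^n_\kappa$, the problem
$$
        -\Delta u=\mu u\quad\text{in }\Omega,
        \qquad
        \partial_\nu u=0\quad\text{on }\partial\Omega
$$
has eigenvalues $0=\mu_0(\Omega)<\mu_1(\Omega)\le\mu_2(\Omega)\le\cdots$,
repeated according to multiplicity.

Szeg\H{o} \cite{Szego}, for simply connected plane domains, and Weinberger
\cite{Weinberger}, for general Euclidean domains, showed that balls maximize
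$\mu_1$ at fixed volume. The same is true in hyperbolic space \cite{AB1995,Xu}
and inside a hemisphere \cite{AB1995}. Ashbaugh and Benguria \cite{AB1993}
conjectured that Euclidean balls even maximize the harmonic mean of
$\mu_1,\dots,\mu_n$. With $n-1$ eigenvalues in place of $n$, this was
established by Xia and Wang \cite{XiaWang} for $\kappa\le0$ and by Benguria,
Brandolini and Chiacchio \cite{BBC} inside a hemisphere. Xia and Wang also
posed the $n$-term conjecture for $\kappa=\pm1$. Both conjectures were settled
in 2026, the flat one by He, Li and Tang \cite{HeLiTang} and the curved one by
You and Zhang \cite{YouZhang}.

\begin{theorem}[He--Li--Tang, You--Zhang]\label{thm:main}
Let $\Omega\subset M^n_\kappa$ be a bounded connected smooth domain, lying in
an open hemisphere if $\kappa=1$. If $B_\Omega$ is a geodesic ball of volume
$|\Omega|$, then
\begin{equation}\label{eq:main}
        \sum_{j=1}^n\frac1{\mu_j(\Omega)}\ge\frac n{\mu_1(B_\Omega)},
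\end{equation}
and the two sides agree exactly when $\Omega$ is a geodesic ball.
\end{theorem}

Write $s(t)=\sinh t$, $t$, $\sin t$ for $\kappa=-1$, $0$, $1$. The proofs in
\cite{HeLiTang,YouZhang} rest on four ingredients:
\begin{itemize}
\item[(i)] the description of the first nontrivial eigenspace of the ball as
the span of functions $f(t)\xi_1,\dots,f(t)\xi_n$ in polar coordinates;
\item[(ii)] the monotonicity of $f$ and of $f/s$;
\item[(iii)] bounds in the Loewner order for the mass and stiffness matrices of
the trial functions, linked by a trace-free error matrix;
\item[(iv)] a trace form of the Ritz principle and a matrix inequality of
Jensen type, with its equality case.
\end{itemize}
You and Zhang obtain (iii) by rearranging on each ray. The revised version of
\cite{HeLiTang} shortens this step to a global comparison, and Chen and Yang
\cite{ChenYang} use a global comparison in all three geometries to treat
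$\mu_2,\dots,\mu_{n+1}$. This is the simplest form of the method that we know.
It retains (i)--(iv), as do the extensions to weighted spaces
\cite{SunWangZhu} and to rank-one symmetric spaces \cite{Meng}.

The purpose of this paper is to prove Theorem \ref{thm:main} without these
ingredients. The only spectral facts we assume are Rayleigh's principle, the
smoothness of eigenfunctions up to the boundary, and the expansion in spherical
harmonics.

\subsection{Proof strategy}
The trial functions have Weinberger's form $P_e=F(t)\xi_e$, where $e$ is a unit
vector, $\xi_e=\langle e,\xi\rangle$, and the profile $F$ is continued by the
constant $1$ beyond a radius $r$. The main idea is to shift the spectrum by
$\sigma=s(r)^{-2}$. In the identity
$$
        |\nabla P_e|^2+\sigma P_e^2-\sigma F^2
        =F'^2\xi_e^2+F^2\bigl(s^{-2}-\sigma\bigr)\bigl(1-\xi_e^2\bigr),
$$
the right-hand side is nonnegative on the ball of radius $r$ and nonpositive
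where $F$ has been continued by $1$, \emph{whatever the shape of $F$ inside the
ball}. Together with $|F|\le1$, this leads to
$$
        \int_\Omega\bigl(|\nabla P_e|^2+\sigma P_e^2\bigr)
        \le\frac{\mu_1(B_\Omega)+\sigma}{n}\int_\Omega F^2 .
$$
The bound is the same in all directions $e$, so there is no error matrix to
follow. Rayleigh's principle turns it into the analogue of \eqref{eq:main} for
the numbers $\mu_j+\sigma$, and a one-line inequality removes the shift.

Since only $|F|\le1$ is required of its shape, the profile is easy to find. We
take any nonzero spherical-harmonic coefficient of a first nonconstant
eigenfunction of the ball, differentiate it if the harmonic is constant, and
stop where the absolute value is largest. This replaces both (i) and (ii).

The remaining devices are borrowed. The constant continuation, the centering
and the comparison of integrals over $\Omega$ and over a ball come from
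\cite{Weinberger}. The center is found by minimization, as in
\cite{Laugesen,YouZhang}. On the sphere we reflect the profile and use the
antipodal map, as in \cite{AB1995,YouZhang}. Differentiating a radial mode is a
classical trick, used also in \cite[Appendix A]{YouZhang}. Axes adapted to the
eigenfunctions appear in \cite{AB1993,XiaWang}, and summing over trial
functions with a common energy bound goes back to Hersch \cite{Hersch}.

\subsection{Organization of the paper}
Section \ref{sec2} constructs the trial functions and reduces \eqref{eq:main}
to two comparisons of integrals. These are checked for $\kappa\le0$ in Section
\ref{sec3} and for $\kappa=1$ in Section \ref{sec4}.

\section{Common preliminaries}\label{sec2}

From now on $\Omega$ is as in Theorem \ref{thm:main}, $R$ is the radius of
$B_\Omega$, and
$$
        \lambda=\mu_1(B_\Omega),\qquad \mu_j=\mu_j(\Omega).
$$
If $\kappa=1$, then $R\le\pi/2$. Thus $s$ is increasing on $[0,R]$ in every
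case. In polar coordinates $x=\exp_p(t\xi)$, with
$\xi\in\Sn^{n-1}\subset T_pM^n_\kappa$, the metric is
$dt^2+s(t)^2g_{\Sn^{n-1}}$. Integrals over subsets of $M^n_\kappa$ are taken
with respect to the volume $dv=s^{n-1}\,dt\,d\xi$.

\subsection{A radial profile}

\begin{lemma}\label{lem:profile}
There are $r\in(0,R]$ and a smooth function $f$ on $[0,r]$ such that $f(0)=0$,
$|f|\le f(r)=1$, and
\begin{equation}\label{eq:profile}
        \int_0^r\Bigl(f'^2+\frac{n-1}{s^2}f^2\Bigr)s^{n-1}\,dt
        \le\lambda\int_0^rf^2s^{n-1}\,dt.
\end{equation}
\end{lemma}

\begin{proof}
Let $u(t,\xi)$ be a Neumann eigenfunction of $B_\Omega$ with eigenvalue
$\lambda$, written in polar coordinates about the center. By completeness there
is a spherical harmonic $Y$, with $-\Delta_{\Sn^{n-1}}Y=\alpha Y$, for which
$$
        g(t)=\int_{\Sn^{n-1}}u(t,\xi)Y(\xi)\,d\xi
$$
does not vanish identically. The function $g$ is smooth on $[0,R]$, it has
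$g'(R)=0$, and $-\Delta u=\lambda u$ gives
\begin{equation}\label{eq:ode}
        g''+(n-1)\frac{s'}{s}g'+\Bigl(\lambda-\frac{\alpha}{s^2}\Bigr)g=0.
\end{equation}

If $Y$ is nonconstant, then $\alpha\ge n-1$, and $g(0)=0$ because $Y$ has mean
zero; we put $f=g$. If $Y$ is constant, then $\alpha=0$, and $g'(0)=0$ because
$\partial_tu(0,\xi)$ is linear in $\xi$; we put $f=g'$. In this case
$f\not\equiv0$ since $\lambda>0$, and differentiating \eqref{eq:ode} with the
help of $(s'/s)'=-s^{-2}$ shows that $f$ solves \eqref{eq:ode} with
$\alpha=n-1$. Either way, $f$ is a nonzero solution of \eqref{eq:ode} for some
$\alpha\ge n-1$, and
$$
        f(0)=0,\qquad f(R)f'(R)=0.
$$

Let $r$ be a maximum point of $|f|$ on $[0,R]$, and normalize $f(r)=1$. Then
$r>0$, and $f'(r)=0$ whether $r<R$ or $r=R$. Multiply the equation for $f$ by
$fs^{n-1}$ and integrate by parts over $(0,r)$. The boundary terms vanish, and
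$\alpha\ge n-1$ yields \eqref{eq:profile}.
\end{proof}

We extend the profile by
$$
        F(t)=
        \begin{cases}
        f(\min\{t,r\}),&\kappa\le0,\quad t\ge0,\\
        f(\min\{t,r,\pi-t\}),&\kappa=1,\quad 0\le t\le\pi.
        \end{cases}
$$
Then $F$ is Lipschitz, $|F|\le1$, and $F/s$ is bounded.

\subsection{A Weinberger center}

\begin{lemma}\label{lem:center}
In polar coordinates about a suitable point $p\in M^n_\kappa$, we have
$\int_\Omega F(t)\xi=0$.
\end{lemma}

\begin{proof}
Let $\Phi$ be a primitive of $F$, and consider the continuous function
$$
        J(q)=\int_\Omega\Phi(d(q,x))\,dv(x).
$$
It attains its minimum at some point $p$: the sphere is compact, and for
$\kappa\le0$ we have $J(q)\to\infty$ as $q\to\infty$, since $\Omega$ is bounded
and $F=1$ on $[r,\infty)$. The integrand is $1$-Lipschitz in $q$. Unless $x$ is
$p$ or its antipode, it is differentiable at $q=p$ with gradient $-F(t)\xi$. By
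dominated convergence, the derivative of $J$ at $p$ in a direction $e$ is
$-\langle e,\int_\Omega F(t)\xi\rangle$, and this vanishes for every $e$.
\end{proof}

\subsection{A scalar lemma}

We use polar coordinates about this point $p$, and set
$$
        \sigma=s(r)^{-2},\qquad B=\{t<r\},\qquad N=\{s(t)>s(r)\}.
$$
Note that $|B|\le|\Omega|$, and that $F=1$ on the open set $N$. For a unit
vector $e\in T_pM^n_\kappa$, let $\xi_e=\langle e,\xi\rangle$ and
$P_e=F(t)\xi_e$. The gradient of $\xi_e$ on $\Sn^{n-1}$ has squared length
$1-\xi_e^2$, so
$$
        |\nabla P_e|^2=F'^2\xi_e^2+\frac{F^2}{s^2}\bigl(1-\xi_e^2\bigr).
$$
This is bounded, and $P_e$ extends continuously by $0$ to the points where
$s=0$. Hence $P_e$ is Lipschitz and belongs to $H^1(\Omega)$. Define
\begin{equation}\label{eq:D}
        D_e=|\nabla P_e|^2+\sigma P_e^2-\sigma F^2
        =F'^2\xi_e^2+F^2\bigl(s^{-2}-\sigma\bigr)\bigl(1-\xi_e^2\bigr).
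\end{equation}
Since $n\ge2$, the set where $\xi_e^2=1$ is null. Therefore, almost everywhere,
\begin{equation}\label{eq:signs}
\begin{aligned}
        1-F^2&\ge0\quad\text{and}\quad D_e\ge0&&\text{on }B,\\
        1-F^2&=0\quad\text{and}\quad D_e<0&&\text{on }N.
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:scalar}
Suppose that, for every unit vector $e$,
\begin{equation}\label{eq:compare}
        \int_\Omega(1-F^2)\le\int_B(1-F^2),
        \qquad
        \int_\Omega D_e\le\int_BD_e.
\end{equation}
Then \eqref{eq:main} holds. If the second comparison is strict for every $e$,
then \eqref{eq:main} is strict.
\end{lemma}

\begin{proof}
The first comparison and $|B|\le|\Omega|$ give
$\int_\Omega F^2\ge\int_BF^2>0$. The mean of $\xi_e^2$ over $\Sn^{n-1}$ is
$1/n$, so \eqref{eq:signs}, \eqref{eq:D} and \eqref{eq:profile} give
$$
        0\le\int_BD_e
        =\frac1n\int_B\Bigl(F'^2+(n-1)\bigl(s^{-2}-\sigma\bigr)F^2\Bigr)
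        \le\frac{\lambda-(n-1)\sigma}{n}\int_BF^2.
$$
In particular the last coefficient is nonnegative, and we may replace
$\int_BF^2$ by $\int_\Omega F^2$. Using the second comparison and adding
$\sigma\int_\Omega F^2$, we arrive at
\begin{equation}\label{eq:energy}
        \int_\Omega\bigl(|\nabla P_e|^2+\sigma P_e^2\bigr)
        \le\frac{\lambda+\sigma}{n}\int_\Omega F^2
        \qquad\text{for every unit vector }e.
\end{equation}

Let $u_0,u_1,\dots$ be orthonormal eigenfunctions of $\Omega$ for
$\mu_0,\mu_1,\dots$. Choose unit vectors $e_n,e_{n-1},\dots,e_1$ in this order,
taking $e_j$ orthogonal to the $n-1$ vectors
$$
        \int_\Omega u_kF(t)\xi\quad(1\le k<j),
        \qquad
        e_k\quad(j<k\le n).
$$
By this choice and Lemma \ref{lem:center}, $P_{e_j}$ is orthogonal in
$L^2(\Omega)$ to $u_0,\dots,u_{j-1}$. Rayleigh's principle gives
$\int_\Omega|\nabla P_{e_j}|^2\ge\mu_j\int_\Omega P_{e_j}^2$, and hence, by
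\eqref{eq:energy},
$$
        \int_\Omega P_{e_j}^2
        \le\frac1n\,\frac{\lambda+\sigma}{\mu_j+\sigma}\int_\Omega F^2.
$$
The $e_j$ form an orthonormal basis, so $\sum_jP_{e_j}^2=F^2$. Summing over $j$
and cancelling $\int_\Omega F^2$, we obtain
\begin{equation}\label{eq:shifted}
        \sum_{j=1}^n\frac{\lambda+\sigma}{\mu_j+\sigma}\ge n,
        \qquad\text{that is,}\qquad
        \sum_{j=1}^n\frac{\lambda-\mu_j}{\mu_j+\sigma}\ge0.
\end{equation}
Finally, $\lambda-\mu_j$ has the same sign as $\sigma/\mu_j-\sigma/\lambda$, so
$$
        \sum_{j=1}^n\frac{\lambda}{\mu_j}-n
        =\sum_{j=1}^n\Bigl(1+\frac\sigma{\mu_j}\Bigr)
          \frac{\lambda-\mu_j}{\mu_j+\sigma}
        \ge\Bigl(1+\frac\sigma\lambda\Bigr)
          \sum_{j=1}^n\frac{\lambda-\mu_j}{\mu_j+\sigma}
        \ge0.
$$
This is \eqref{eq:main}. Strictness in the second comparison passes to
\eqref{eq:energy}, then to \eqref{eq:shifted}, and then to \eqref{eq:main}.
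\end{proof}

\subsection{Domains that fill a ball}

\begin{lemma}\label{lem:fill}
If $\Omega$ lies in a closed geodesic ball of radius at most $R$, then $\Omega$
is a geodesic ball.
\end{lemma}

\begin{proof}
That ball has volume at most $|\Omega|$, so $\Omega$ has full measure in it and
is dense in it. A smooth domain is the interior of its closure, so $\Omega$ is
the corresponding open ball.
\end{proof}

\section{The hyperbolic and Euclidean cases}\label{sec3}

\begin{proposition}\label{prop:hyperbolic}
For $\kappa\le0$, inequality \eqref{eq:main} holds, and it is strict unless
$\Omega$ is a geodesic ball.
\end{proposition}

\begin{proof}
Here the complement of $N$ is $\overline B$. Let $G$ be either $1-F^2$ or
$D_e$. Since $G\ge0$ on $B$,
\begin{equation}\label{eq:split}
        \int_\Omega G\le\int_BG+\int_{\Omega\cap N}G.
\end{equation}
By \eqref{eq:signs} the last integral is nonpositive, and for $G=D_e$ it is
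negative whenever the open set $\Omega\cap N$ is nonempty. Lemma
\ref{lem:scalar} gives \eqref{eq:main} and shows that equality forces
$\Omega\cap N=\emptyset$. In that event $\Omega\subset\overline B$, and Lemma
\ref{lem:fill} applies.
\end{proof}

\section{The spherical case}\label{sec4}

\begin{proposition}\label{prop:spherical}
For $\kappa=1$, inequality \eqref{eq:main} holds, and it is strict unless
$\Omega$ is a geodesic ball.
\end{proposition}

\begin{proof}
Now the complement of $N$ is $\overline B\cup(-\overline B)$, where
$x\mapsto-x$ is the antipodal map. In polar coordinates this map is
$(t,\xi)\mapsto(\pi-t,-\xi)$. It preserves $s$, $F$, $F'^2$ and $\xi_e^2$, and
hence both $G=1-F^2$ and $G=D_e$. Since $\Omega$ lies in an open hemisphere, it
is disjoint from $-\Omega$. As $G\ge0$ on $B$, it follows that
$$
        \int_{\Omega\setminus N}G
        =\int_{B\cap\Omega}G+\int_{B\cap(-\Omega)}G
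        \le\int_BG.
$$
Thus \eqref{eq:split} holds again. As before, \eqref{eq:signs} and Lemma
\ref{lem:scalar} give \eqref{eq:main}, and equality forces
$\Omega\cap N=\emptyset$.

Suppose that equality holds. If $r<\pi/2$, the closed balls $\overline B$ and
$-\overline B$ are disjoint, so the connected set $\Omega$ lies in one of them.
If $r=\pi/2$, then $R=\pi/2$, and $\Omega$ lies in a ball of radius $R$ by
hypothesis. In both cases Lemma \ref{lem:fill} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
After Propositions \ref{prop:hyperbolic} and \ref{prop:spherical}, it remains
to see that a geodesic ball $\Omega$ gives equality. For a ball
$\mu_j\ge\mu_1=\lambda$ for all $j\ge1$, so
$\sum_{j=1}^n1/\mu_j\le n/\lambda$, which is the reverse of \eqref{eq:main}.
\end{proof}

\end{document}
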